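\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\To}{\longrightarrow}
\newcommand{\s}{\hfill\blacksquare}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Monic representations and transposes]
{Monic representations, transposes \\ and Gorenstein-projective modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the path algebra of a finite acyclic quiver with coefficients in a
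finite-dimensional algebra, the Gorenstein-projective modules were described by Luo and
Zhang in terms of monic representations. We give a short proof of their theorem.
For a monic module, the vanishing of Ext into the algebra can be tested modulo the
arrow ideal. Applying this once to a module and once to its transpose gives both
implications together.

\vskip5pt

{\it Key words and phrases. \ monic representations, \ Auslander--Bridger transpose, \
Gorenstein-projective modules}
\end{abstract}

\maketitle

\section{\bf Introduction}

Given a finite-dimensional algebra $A$ over a field $k$, we consider only
finite-dimensional modules, which are left modules unless we say otherwise. An exact
complex $P^\bullet$ of projective $A$-modules is {\it a complete projective resolution}
when $\Hom_A(P^\bullet,A)$ is exact too, and a module isomorphic to the kernel of a
differential in such a complex is called {\it Gorenstein-projective}. These modules form
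a category $\GP(A)$, which is closed under extensions (see e.g. [Hol]) and lies inside
$$^\perp A=\{M \mid \Ext^n_A(M,A)=0 \ \mbox{for all} \ n\ge 1\}.$$
They go back to Auslander and Bridger [AB]. For their place in relative homological
algebra and in Tate cohomology, see [EJ] and [AM].

\vskip10pt

For $\m=A\otimes_kkQ$, with $Q$ a finite acyclic quiver, Luo and Zhang [LZ] determined
$\GP(\m)$ by means of monic representations, which generalize the objects of the submodule
category ([RS]). Their proof removes one source of $Q$ at a time, and rests on a
construction of complete resolutions over triangular matrix algebras. The theorem has
since been reproved in wider settings. Eshraghi, Hafezi and Salarian [EHS] study totally
acyclic complexes of representations. Shen [S] uses the tilting module
$A\otimes_k\Hom_k(B,k)$ over $A\otimes_kB$. Hu, Luo, Xiong and Zhou [HLXZ] work with a
Frobenius category of monic modules and with filtration categories. Chen and Lu [CL] treat
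tensor rings of nilpotent bimodules (see also [DLST]).

\vskip10pt

Here we prove the theorem (Theorem \ref{main}), for every $A$, without building
resolutions or filtrations of a $\m$-module from data at the vertices. A module $X$ is
Gorenstein-projective exactly when $X$ and its transpose $\Tr X$ both lie in $^\perp\m$.
For a monic module, membership in $^\perp\m$ can be tested modulo the arrow ideal. The
point is that {\it once $X$ lies in $^\perp\m$, its transpose is automatically monic}, as a
representation of the opposite quiver. So the same test applies to $\Tr X$, and the two
implications become a single chain of equivalences. As an application, the argument also
yields the extension in [S] and [HLXZ] to bound quiver algebras of finite global dimension
(Theorem \ref{bound}).

The lemmas we use are known, and we include their proofs. The description of monic modules
by Tor is in [HLXZ], Section 3. Lemmas \ref{monic}(3) and \ref{test} are contained in
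Zhang's paper [Z] (Lemma 2.4 and Theorem 1.1), which is the work closest to ours; there
Theorem \ref{main} is quoted as a known result. Section 3 is standard material from [AB],
and the classical comparison of $G$-dimensions modulo a regular element served as a model.
What we add is the second use of Lemma \ref{test}, on the transpose. We do not know of an
earlier proof of Theorem \ref{main} along these lines.

\section{\bf Monic representations and the arrow ideal}

\subsection{} Fix a finite acyclic quiver $Q=(Q_0,Q_1,s,t)$, with paths composed from right
to left, and put $\m=A\otimes_kkQ$. Let $e_i$ be the trivial path at $i$. A $\m$-module
$X$ amounts to the $A$-modules $X_i=e_iX$ together with the $A$-maps
$X_\alpha: X_{s(\alpha)}\To X_{t(\alpha)}$ given by the arrows. For $i\in Q_0$ set
$$\delta_i=(X_\alpha)_{t(\alpha)=i}: \ \bigoplus_{t(\alpha)=i}X_{s(\alpha)}\To X_i.$$

\begin{defn} {\rm ([LZ])} \ The module $X$ is monic if all the maps $\delta_i$ are injective.
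\end{defn}

\subsection{} Let $J$ be the ideal of $\m$ generated by the arrows; it is nilpotent because
$Q$ is acyclic. Put $R=\m/J$ and $\overline X=R\otimes_\m X=X/JX$. The algebra $R$ is a
product of copies of $A$ indexed by $Q_0$, and the components of $\overline X$ are the
modules $\cok\delta_i$. Hence
$$\overline X\in\GP(R)\iff \cok\delta_i\in\GP(A) \ \mbox{for all} \ i\in Q_0. \eqno(2.1)$$

\begin{lem}\label{monic}
$(1)$ \ The ideal $J$ is a projective $\m$-module on either side, and each $J^r/J^{r+1}$,
$r\ge0$, is a projective $R$-module.

$(2)$ \ A $\m$-module $X$ is monic if and only if $\Tor^\m_n(R,X)=0$ for all $n\ge1$.

$(3)$ \ Every submodule of a projective $\m$-module is monic.
\end{lem}

\noindent{\bf Proof.} \ $(1)$ Sorting paths by their first or last arrow gives
$J=\bigoplus_\alpha\m\alpha=\bigoplus_\alpha\alpha\m$, where $\m\alpha\cong\m e_{t(\alpha)}$
and $\alpha\m\cong e_{s(\alpha)}\m$. Also $J^r/J^{r+1}\cong\bigoplus_pRe_{t(p)}$, where $p$
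runs over the paths of length $r$.

$(2)$ By $(1)$ we have $\Tor_n^\m(R,-)=0$ for $n\ge2$. The group $\Tor_1^\m(R,X)$ is the
kernel of the multiplication map $J\otimes_\m X\To X$. Under
$J\otimes_\m X\cong\bigoplus_\alpha X_{s(\alpha)}$, this map is $\bigoplus_i\delta_i$.

$(3)$ If $X\subseteq P$ with $P$ projective, then
$\Tor_1^\m(R,X)\cong\Tor_2^\m(R,P/X)=0$. $\s$

\subsection{} Since $\m^{\rm op}\cong A^{\rm op}\otimes_kkQ^{\rm op}$, with the same arrow
ideal, every definition and lemma about left $\m$-modules applies to right $\m$-modules as
well. For a right module $Y$ we write $\overline Y=Y\otimes_\m R$, and we write
$Y\in{}^\perp\m$ if $\Ext^n_{\m^{\rm op}}(Y,\m)=0$ for all $n\ge1$. The same convention is
used over other algebras.

\section{\bf Modules given by transposes}

\subsection{} Let $\Gamma$ be a finite-dimensional algebra, and write
$(-)^*=\Hom_\Gamma(-,\Gamma)$. Take a projective resolution
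$$\cdots\To P_2\To P_1\stackrel f\To P_0\To X\To0$$
of a $\Gamma$-module $X$. The right module $\Tr X=\cok f^*$ is {\it a transpose} of $X$.
Up to projective direct summands it does not depend on the presentation $f$ ([AB]). So the
condition $\Tr X\in{}^\perp\Gamma$ does not depend on $f$ either.

\begin{lem}\label{tr} {\rm ([AB])} \
$(1)$ \ $X\in\GP(\Gamma)$ if and only if $X\in{}^\perp\Gamma$ and $\Tr X\in{}^\perp\Gamma$.

$(2)$ \ If $X\in{}^\perp\Gamma$, then $\Tr X$ is a submodule of a projective module.

$(3)$ \ For any ideal $I$ of $\Gamma$, the module $(\Tr X)\otimes_\Gamma\Gamma/I$ is a
transpose of the $\Gamma/I$-module $X/IX$.
\end{lem}

\noindent{\bf Proof.} \ $(1)$ Extend $f^*$ to a projective resolution
$\cdots\to L_3\to L_2\to P_0^*\to P_1^*$ of $\Tr X$. The complex
$$\cdots\To P_2\To P_1\stackrel f\To P_0\To L_2^*\To L_3^*\To\cdots$$
has as its homology the groups $\Ext^n(\Tr X,\Gamma)$, $n\ge1$, and its dual has as its
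homology the groups $\Ext^n(X,\Gamma)$, $n\ge1$. If all of them vanish, it is a complete
projective resolution, and $X\cong\Ker(L_2^*\to L_3^*)$. Conversely, a complete projective
resolution for $X$ is itself a complex of this form, so these groups vanish.

$(2)$ The sequence $P_0^*\to P_1^*\to P_2^*$ is exact, so $\cok f^*$ embeds in $P_2^*$.

$(3)$ For projective $P$ there are natural isomorphisms
$$P^*\otimes_\Gamma\Gamma/I\cong\Hom_\Gamma(P,\Gamma/I)\cong\Hom_{\Gamma/I}(P/IP,\Gamma/I).$$
Apply them to $f$ and take cokernels, noting that $P_1/IP_1\to P_0/IP_0$ is a projective
presentation of $X/IX$. $\s$

\section{\bf Main result}

\subsection{} We keep the notation of Section 2. The following is Theorem 4.1 in the arXiv
version of [LZ], and Theorem 5.1 in the published version.

\begin{thm}\label{main} {\rm (Luo--Zhang)} \ Let $\m=A\otimes_kkQ$, where $A$ is any
finite-dimensional $k$-algebra and $Q$ is any finite acyclic quiver. A $\m$-module $X$ is
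Gorenstein-projective if and only if it is monic and satisfies

\vskip5pt

$(G)$ \ the $A$-modules $X_i$ and $\cok\delta_i=X_i/\sum_{t(\alpha)=i}\Ima X_\alpha$ are
Gorenstein-projective for all $i\in Q_0$.
\end{thm}

\begin{exm} Let $A\neq0$ and $Q=(2\To1)$. The module $X=(A\To0)$ satisfies $(G)$, and
$\overline X$ is even a projective $R$-module. But $X\notin{}^\perp\m$, since
$0\to\m e_1\to\m e_2\to X\to0$ does not split. So the word ``monic'' is needed both in the
theorem and in the lemma below.
\end{exm}

\subsection{} The following lemma will be used for left and for right modules (see 2.3).

\begin{lem}\label{test} If $X$ is a monic $\m$-module, then $X\in{}^\perp\m$ if and only if
$\overline X\in{}^\perp R$.
\end{lem}

\noindent{\bf Proof.} \ Let $P_\bullet$ be a projective resolution of $X$. By Lemma
\ref{monic}(2), $\overline{P_\bullet}$ is a projective resolution of the $R$-module
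$\overline X$. As $\Hom_R(\overline{P_\bullet},R)=\Hom_\m(P_\bullet,R)$, the condition
$\overline X\in{}^\perp R$ says that $\Ext_\m^n(X,R)=0$ for all $n\ge1$.

Now use Lemma \ref{monic}(1). If the functors $\Ext_\m^n(X,-)$, $n\ge1$, vanish on $\m$,
then they vanish on the projective module $J$, and hence on $R=\m/J$. If they vanish on
$R$, then they vanish on each $J^r/J^{r+1}$, and hence on $\m$, because $J$ is
nilpotent. $\s$

\subsection{} {\bf Proof of Theorem \ref{main}.} \ We show that
$$X\in\GP(\m)\iff X \ \mbox{is monic and} \ \overline X\in\GP(R). \eqno(4.1)$$
Each side implies that $X$ is monic and lies in $^\perp\m$: the left side by Lemma
\ref{monic}(3), and the right side by Lemma \ref{test}. So we may assume these two
properties. Then $\overline X\in{}^\perp R$ by Lemma \ref{test}. Moreover $Y=\Tr X$ is a
submodule of a projective module by Lemma \ref{tr}(2), so {\it $Y$ is monic}; and
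$\overline Y$ is a transpose of $\overline X$ by Lemma \ref{tr}(3). Therefore
$$X\in\GP(\m)\iff Y\in{}^\perp\m\iff\overline Y\in{}^\perp R\iff\overline X\in\GP(R),$$
where the outer equivalences are Lemma \ref{tr}(1), and the middle one is Lemma \ref{test}
for $Y$. This proves $(4.1)$.

\vskip5pt

In view of $(2.1)$, it only remains to see that the requirement on the $X_i$ in $(G)$ is
redundant. Suppose that $X$ is monic and that every $\cok\delta_i$ lies in $\GP(A)$. The
sequences
$$0\To\bigoplus_{t(\alpha)=i}X_{s(\alpha)}\To X_i\To\cok\delta_i\To0$$
are exact, and $\GP(A)$ is closed under extensions. Hence $X_i\in\GP(A)$, by induction on
the length of the longest path ending at $i$. $\s$

\section{\bf Applications}

\subsection{} The proof of $(4.1)$ uses very little about the quiver, so relations and
oriented cycles can be allowed. This gives a short proof of the following result of Shen
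([S], Proposition 1.2 and Section 4; see also [HLXZ], Theorem 4.5). The maps $\delta_i$ are
defined as in 2.1.

\begin{thm}\label{bound} Let $B=kQ/I$ have finite global dimension, where $Q$ is a finite
quiver and $I$ is an admissible ideal. A module $X$ over $\m=A\otimes_kB$ is
Gorenstein-projective if and only if it is projective over $B$ and $\cok\delta_i\in\GP(A)$
for all $i\in Q_0$.
\end{thm}

\noindent{\bf Proof.} \ Put $J=A\otimes_k\rad B$ and $R=\m/J$. Again $J$ is nilpotent, $R$
is a product of copies of $A$, and $(2.1)$ holds. We repeat the proof of $(4.1)$, reading
``monic'' as ``projective over $B$''. Only the uses of Lemma \ref{monic} need to be checked.

Since $\Tor_n^\m(R,X)\cong\Tor_n^B(B/\rad B,X)$, Lemma \ref{monic}(2) still holds. The
modules $J^r/J^{r+1}=A\otimes_k(\rad^rB/\rad^{r+1}B)$ are projective over $R$, and
$R=A\otimes_k(B/\rad B)$ has finite projective dimension over $\m$. If $X\in{}^\perp\m$,
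the latter fact gives $\Ext^n_\m(X,R)=0$ for $n\ge1$, by dimension shifting. So the proof
of Lemma \ref{test} goes through, and by symmetry it does so for right modules too.

Lemma \ref{monic}(3) was applied only to a module in $\GP(\m)$, and to $\Tr X$ for
$X\in{}^\perp\m$. Each of these has an infinite exact coresolution by projective
$\m$-modules; for $\Tr X$ it is $0\to\Tr X\to P_2^*\to P_3^*\to\cdots$. Projective
$\m$-modules are projective over $B$. So over $B$ both modules are syzygies of arbitrarily
high order, and therefore they are projective over $B$. $\s$

\end{document}
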